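\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype,amsmath,amssymb,esint,mathtools,geometry}
\usepackage[unicode]{hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\defeq}{\coloneqq}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Sset}{\mathbb{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\id}{id}

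\title[Converse Gagliardo--Nirenberg estimates]{Converse Gagliardo--Nirenberg estimates and factorisation of fractional Sobolev maps into manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For \(0<s<1<sp\), every \(W^{s,p}\) map into a compact manifold with finite fundamental group is shown to be a strong limit of smooth gauge transforms of a single \(W^{1,sp}\) map, with a linear energy bound. For homogeneous targets we obtain an exact factorisation; for a surface of genus two the bound fails. We also determine the range of the distributional Jacobian on \(W^{s,p}((0,1)^d,\Sset^k)\) for \(0<s\le 1\) and \(k<sp<k+1\).
\end{abstract}

\maketitle

\section{Introduction}

Let \(\Omega\subseteq\Rset^d\) be a bounded Lipschitz domain, let \(0<s<1\) and let \(sp>1\). By the fractional Gagliardo--Nirenberg inequality \cite{BM18}, every bounded function \(f\in W^{1,sp}(\Omega)\) satisfies
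\begin{equation}
\label{eq_GN}
 \norm{f}_{W^{s,p}(\Omega)}\le C\norm{f}_{L^\infty(\Omega)}^{1-s}\norm{f}_{W^{1,sp}(\Omega)}^{s},
\end{equation}
where \(\norm{f}_{W^{s,p}(\Omega)}^p\defeq\norm{f}_{L^p(\Omega)}^p+\norm{f}_{\dot W^{s,p}(\Omega)}^p\) and
\[
 \norm{f}_{\dot W^{s,p}(\Omega)}^p\defeq\iint_{\Omega\times\Omega}\frac{\abs{f(y)-f(x)}^p}{\abs{y-x}^{d+sp}}\dif y\dif x.
\]
Van Schaftingen \cite{VS} has proved that in the homogeneous form of \eqref{eq_GN} on a convex domain, a bound on the mean oscillation of \(f\) can take the place of the uniform bound.

Let now \(\cN\subseteq\Rset^\nu\) be a compact connected smooth manifold without boundary. Maps into \(\cN\) are bounded, and \eqref{eq_GN} yields the strict inclusion
\begin{equation}
\label{eq_inclusion}
 W^{1,sp}(\Omega,\cN)\subseteq W^{s,p}(\Omega,\cN).
\end{equation}
When \(sp<d\), maps in both spaces can carry \emph{topological singularities}, which obstruct their approximation by smooth maps. We are concerned with a converse to \eqref{eq_inclusion}: is all the topology of a fractional map already carried by a first-order map, at a comparable cost?

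To make this precise, let \(\cD\) be the group of diffeomorphisms of \(\cN\) that are smoothly isotopic to the identity. A map \(\Phi\) from a Euclidean space to \(\cD\) is called smooth when \((x,z)\mapsto\Phi(x)(z)\) is smooth. We define the \emph{gauge transform} \((\Phi\cdot v)(x)\defeq\Phi(x)(v(x))\) of a map \(v\), and its \emph{closed orbit}
\[
 \cO^{s,p}(v)\defeq\text{the closure in \(W^{s,p}(\Omega,\cN)\) of }\{\Phi\cdot v\mid\Phi:\Rset^d\to\cD\text{ is smooth}\}.
\]
Each such \(\Phi\) is homotopic to the identity, and all the maps in \(\cO^{s,p}(v)\) have the same topological singularities as \(v\) (Proposition~\ref{prop_slices}). The question is whether for every \(u\in W^{s,p}(\Omega,\cN)\) there exists \(v\in W^{1,sp}(\Omega,\cN)\) such that
\begin{equation}
\label{eq_converse}
 u\in\cO^{s,p}(v)\qquad\text{and}\qquad\int_\Omega\abs{Dv}^{sp}\le C\norm{u}_{\dot W^{s,p}(\Omega)}^p.
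\end{equation}

For the circle, the answer is given by the \emph{factorisation} \(u=e^{i\varphi}v\), with \(\varphi\in W^{s,p}\) and \(v\in W^{1,sp}\). It was discovered by Bourgain and Brezis for \(s=1/2\) and \(p=2\) \cite{BB}, was extended by Nguyen to \(sp=1\) \cite{Ng} and by Mironescu to general exponents \cite{M08,M10}, and is a central tool in the theory of circle-valued maps \cite{BM21}. Its proofs use the commutative group structure of \(\Sset^1\). For spheres, Bousquet and Mironescu \cite{BoM} have proved that at the critical exponent \(sp=k\) the distributional Jacobians of \(W^{s,p}\) maps into \(\Sset^k\) are those of \(W^{1,k}\) maps, which Alberti, Baldo and Orlandi had identified \cite{ABO}. For other targets, Detaille, Mironescu and Xiao \cite{DMX} have studied the singularities of fractional maps that are detected by closed forms (see \cite{PaR,CO} for singular sets of first-order maps). We do not know of an earlier factorisation for non-abelian groups, higher-dimensional spheres or general manifolds.

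Our main result (Theorem~\ref{thm_main}) establishes \eqref{eq_converse} in every dimension and for \emph{every compact manifold with a finite fundamental group}. When \(\cN\) is a homogeneous space of a compact group \(G\), a much shorter argument gives an exact factorisation \(u=wv\) with \(w\in W^{s,p}(\Omega,G)\), including for \(sp=1\) (Theorem~\ref{thm_homogeneous}). The construction behind the main result also solves the prescribed Jacobian problem at the noncritical exponents \(k<sp<k+1\): the Jacobians of \(W^{s,p}\) maps into \(\Sset^k\) are exactly the differentials of the \(L^{sp/k}\) forms with integer fluxes (Theorem~\ref{thm_jacobian}). To our knowledge, even for \(s=1\) the range was known at these exponents only for the circle \cite{Bo,M10,Pe}. Lastly, \eqref{eq_converse} fails for a surface of genus two (Theorem~\ref{thm_counter}), so that the hypothesis on the fundamental group cannot be omitted.

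Following Bourgain, Brezis and Mironescu \cite{BBM}, we use the fractional energy to measure the set where averages of \(u\) are far from \(\cN\). As in Mironescu's proof \cite{M08}, we obtain \(v\) by undoing the motion of these averages from scale to scale. On a general manifold this means composing arbitrarily many diffeomorphisms, and the Lipschitz constants can grow exponentially. The new step is to round the averages to a lattice in such a way that the composition stays in a \emph{finite} subset of \(\cD\), except on a set whose contribution is controlled by averaging over translations, in the manner of Federer and Fleming \cite{FF}.

\section{Factorisation for targets with a finite fundamental group}

This section is devoted to the following converse of the inclusion \eqref{eq_inclusion}.

\begin{theorem}
\label{thm_main}
Assume that \(\pi_1(\cN)\) is finite. For every bounded Lipschitz domain \(\Omega\subseteq\Rset^d\), every \(p\in(1,\infty)\) and every \(s\in(1/p,1)\), there exists a constant \(C>0\) such that for every \(u\in W^{s,p}(\Omega,\cN)\) there exists \(v\in W^{1,sp}(\Omega,\cN)\) satisfying \(u\in\cO^{s,p}(v)\) and
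\begin{equation}
\label{eq_main}
 \int_\Omega\abs{Dv}^{sp}\le C\iint_{\Omega\times\Omega}\frac{\abs{u(y)-u(x)}^p}{\abs{y-x}^{d+sp}}\dif y\dif x.
\end{equation}
\end{theorem}

We fix a closed ball \(\bar B_R\supseteq\cN\), a point \(z_*\in\cN\), and a map \(\Pi\in C^\infty_c(\Rset^\nu,\Rset^\nu)\) that agrees near \(\cN\) with the nearest point projection. For \(y,y'\in\Rset^\nu\) we set
\[
 \Delta(y',y)\defeq\dist(y',\cN)+\abs{y'-y}.
\]

The fundamental group enters only through the next lemma. It provides diffeomorphisms that transport \(\Pi(y)\) to \(\Pi(y')\), and whose products along a given finite set take finitely many values. An auxiliary variable \(\sigma\) records the current value of the product.

\begin{lemma}
\label{lem_transport}
If \(\pi_1(\cN)\) is finite, there exists \(\delta>0\) with the following property. For every finite set \(Z\subseteq\Rset^\nu\), there exist disjoint nonempty finite sets \(I_a\subseteq\Nset\) for \(a\in Z\), diffeomorphisms \(f_\sigma\in\cD\) for \(\sigma\in\bigcup_{a\in Z}I_a\), and smooth maps
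\[
 S:\Rset^\nu\times\Rset^\nu\times\Rset\to\cD,\qquad\Gamma:\Rset^\nu\times\Rset^\nu\times\Rset\to\Rset,
\]
such that \(\Gamma\) and \((y',y,\sigma,z)\mapsto S(y',y,\sigma)^{-1}(z)\) are Lipschitz, and
\begin{enumerate}
\item[(i)] if \(\Delta(y',y)\le6\delta\) and \(\sigma\in\Rset\), then \(\Pi(y)\in\cN\) and \(S(y',y,\sigma)(\Pi(y))=\Pi(y')\);
\item[(ii)] if \(a,a'\in Z\) and \(\sigma\in I_a\), then \(\sigma'\defeq\Gamma(a',a,\sigma)\in I_{a'}\) and \(S(a',a,\sigma)\circ f_\sigma=f_{\sigma'}\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take \(\chi\in C^\infty_c(\{\Delta<8\delta\},[0,1])\) equal to \(1\) on \(\{\Delta\le7\delta\}\). If \(\delta\) is small enough, the formula
\[
 T(y',y)(z)\defeq\Pi\bigl(z+\chi(y',y)(\Pi(y')-\Pi(y))\bigr)
\]
defines a smooth map \(T:\Rset^\nu\times\Rset^\nu\to\cD\). It equals the identity on the diagonal and outside a compact set, and \(T(y',y)(\Pi(y))=\Pi(y')\) when \(\Delta(y',y)\le7\delta\).

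For \(a\in Z\), let \(\bar a\) be a point of \(\cN\) nearest to \(a\), and let \(\cD_a\defeq\{f\in\cD\mid f(z_*)=\bar a\}\). This set is nonempty since \(\cN\) is connected. We claim that it has finitely many classes for the relation of smooth isotopy within \(\cD_a\). An isotopy from the identity to \(f\in\cD_a\) moves \(z_*\) along a path ending at \(\bar a\), and such paths fall into finitely many homotopy classes. If \(f\) and \(g\) give homotopic paths, then they are joined by an isotopy \((k_t)_{t\in[0,1]}\) for which the loop \(t\mapsto k_t(z_*)\) is null-homotopic. Sampling a smooth null-homotopy, we get smooth loops \(\gamma_0,\dotsc,\gamma_M\) based at \(\bar a\), with \(\gamma_0(t)=k_t(z_*)\), \(\gamma_M=\bar a\) and \(\abs{\gamma_l-\gamma_{l-1}}\le\delta\). Then
\[
 T(\gamma_M(t),\gamma_{M-1}(t))\circ\dotsb\circ T(\gamma_1(t),\gamma_0(t))\circ k_t
\]
joins \(f\) to \(g\) within \(\cD_a\), which proves the claim. We let \((f_\sigma)_{\sigma\in I_a}\) be representatives of the classes.

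Consider a triple \((a',a,\sigma)\) as in (ii). There exist \(\sigma'\in I_{a'}\) and an isotopy \((h_t)_{t\in[0,1]}\) such that
\[
 h_0=\id\qquad\text{and}\qquad h_1\circ T(a',a)\circ f_\sigma=f_{\sigma'}.
\]
If \(\Delta(a',a)\le6\delta\), then \(T(a',a)\circ f_\sigma\in\cD_{a'}\), and we choose \(\sigma'\) and \(h_t\) so that moreover every \(h_t\) fixes \(\Pi(a')\). We surround these finitely many triples by disjoint balls, so small that on each of them \(\Delta(y',a')\le7\delta\) if \(\Delta(a',a)\le6\delta\), and \(\Delta(y',y)>6\delta\) otherwise. On the ball centred at \((a',a,\sigma)\) we set
\[
 S(y',y,\tau)\defeq T(y',a')\circ h_{\theta(y',y,\tau)}\circ T(y',a')^{-1}\circ T(y',y),
\]
where \(\theta\) is a smooth \([0,1]\)-valued function, compactly supported in the ball and equal to \(1\) at its centre. Outside the balls we set \(S(y',y,\tau)\defeq T(y',y)\). When \(\Delta(a',a)\le6\delta\), the composition of the first three factors fixes \(\Pi(y')\); hence (i) holds. Property (ii) holds for any \(\Gamma\in C^\infty_c\) taking the value \(\sigma'\) at each triple.
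\end{proof}

The core of the proof is a statement about arbitrary sequences of Lipschitz maps, which will be used again in Section~\ref{sec_jacobian}. Given maps \(u_j:\Rset^d\to\Rset^\nu\) for \(j\ge 0\), we define for \(j,J\ge1\)
\begin{equation}
\label{eq_Ej}
 E_j\defeq\{x\in\Omega\mid\Delta(u_j(x),u_{j-1}(x))\ge\delta\},\qquad\Omega_J\defeq\Omega\setminus\bigcup_{j\ge J}E_j.
\end{equation}

\begin{proposition}
\label{prop_core}
Assume that \(\pi_1(\cN)\) is finite, let \(\delta\) be given by Lemma~\ref{lem_transport} and let \(q\in(1,\infty)\). There exists \(\lambda_0\ge2\), depending only on \(\cN\), \(R\) and \(q\), with the following property. If \(\lambda\ge\lambda_0\), if the maps \(u_j:\Rset^d\to\bar B_R\) satisfy \(\Lip u_j\le A\lambda^j\), if \(u_0\) is a constant in \(\cN\), and if \(\sum_{j\ge1}\lambda^{jq}\Leb^d(E_j)<\infty\), then there exists \(v\in W^{1,q}(\Omega,\cN)\) such that
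\begin{equation}
\label{eq_core}
 \int_\Omega\abs{Dv}^q\le C\sum_{j\ge1}\lambda^{jq}\Leb^d(E_j),
\end{equation}
with \(C=C(d,\cN,R,q,\lambda,A)\), and
\begin{enumerate}
\item[(i)] \(\liminf_{J\to\infty}\norm{\Phi_J\cdot v-\Pi\circ u_J}_{W^{1,q}(\Omega)}=0\) for some smooth maps \(\Phi_J:\Rset^d\to\cD\);
\item[(ii)] for every \(J\ge1\), the map \(v\vert_{\Omega_J}\) is Lipschitz and is homotopic to \(\Pi\circ u_J\vert_{\Omega_J}\) in \(C(\Omega_J,\cN)\).
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: rounding.}
Let \(\varepsilon\defeq\delta/(2\sqrt\nu)\) and apply Lemma~\ref{lem_transport} to \(Z\defeq\varepsilon\Zset^\nu\cap\bar B_{R+\delta}\). Let \(L\ge1\) be a Lipschitz constant for \(\Gamma\) and \(S^{-1}\), with respect to the sum of the distances in the separate variables. We set
\[
 \lambda_0\defeq2(4L)^{2q}.
\]
The construction depends on a parameter \(\xi\in(0,1)\), to be chosen in Step~4. For \(\theta\in(0,1]\), define \(\varrho_\theta:\Rset^\nu\to\Rset^\nu\) by applying to each coordinate the function
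\[
 t\longmapsto\varepsilon\fint_0^\theta\lfloor t/\varepsilon+\xi+\tau\rfloor\dif\tau.
\]
This function equals \(\varepsilon\lfloor t/\varepsilon+\xi\rfloor\) when the fractional part of \(t/\varepsilon+\xi\) is at most \(1-\theta\). Moreover \(\Lip\varrho_\theta\le1/\theta\) and \(\abs{\varrho_\theta(y)-y}\le\delta\).

For \(j\ge1\), let \(b_j\defeq\Delta(u_j,u_{j-1})\) and \(\phi_j\defeq\min\{1,(b_j/\delta-1)_+\}\), so that \(\phi_j=0\) where \(b_j\le\delta\), and \(\phi_j=1\) where \(b_j\ge2\delta\). Fix \(a_0\in Z\) with \(\abs{a_0-u_0}\le\delta\). We set \(y_0^K\defeq a_0\) and, for \(1\le i\le K\),
\begin{equation}
\label{eq_y}
 y_i^{i-1}\defeq u_i,\qquad y_i^K\defeq(1-\phi_K)\,y_i^{K-1}+\phi_K\,\varrho_{\lambda^{i-K}}\circ u_i.
\end{equation}
By convexity, \(\abs{y_i^K-u_i}\le\delta\). Since \(\Lip\phi_K\le3A\lambda^K/\delta\), we have \(\Lip y_i^K\le\Lip y_i^{K-1}+7A\lambda^K\), and therefore
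\begin{equation}
\label{eq_Lip_y}
 \Lip y_i^K\le15A\lambda^K\qquad\text{for }0\le i\le K.
\end{equation}

\emph{Step 2: transport.}
Fix \(\sigma_0\in I_{a_0}\). We set \(\sigma_0^K\defeq\sigma_0\), \(w_0^K\defeq f_{\sigma_0}\) and, for \(1\le i\le K\) and at each point of \(\Rset^d\),
\[
 S_i^K\defeq S(y_i^K,y_{i-1}^K,\sigma_{i-1}^K),\qquad
 \sigma_i^K\defeq\Gamma(y_i^K,y_{i-1}^K,\sigma_{i-1}^K),\qquad
 w_i^K\defeq S_i^K\circ w_{i-1}^K.
\]
Since \(\Delta(y_i^K,y_{i-1}^K)\le b_i+3\delta\), Lemma~\ref{lem_transport}\,(i) shows that
\begin{equation}
\label{eq_parallel}
 \Pi(y_{i-1}^K)\in\cN\quad\text{and}\quad S_i^K(\Pi(y_{i-1}^K))=\Pi(y_i^K)\qquad\text{wherever }b_i\le3\delta.
\end{equation}
For \(K\ge1\) and \(0\le J\le K\), we define \(V_J^K:\Rset^d\to\Rset^\nu\) by
\[
 V_J^K\defeq(1-\phi_K)\,\bigl(w_J^K\circ(w_K^K)^{-1}\bigr)(\Pi(y_K^K))
\]
on \(\{b_K<3\delta\}\), and by \(V_J^K\defeq0\) on \(\{b_K>2\delta\}\). The two definitions agree on the overlap, and \(V_J^K\) is a locally Lipschitz function of \((x,\xi)\).

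\emph{Step 3: the derivative estimate.}
We claim that
\begin{equation}
\label{eq_average}
 \int_0^1\int_\Omega\abs{D(V_J^K-\Pi\circ u_J)}^q\dif x\dif\xi\le C\sum_{j\ge\max\{J,1\}}\lambda^{jq}\Leb^d(E_j),
\end{equation}
with \(C\) independent of \(J\) and \(K\).

Fix \(x\in\Omega\). Let \(m\) be the largest \(j\in\{1,\dotsc,K\}\) such that \(b_j(x)\ge\delta\), and let \(n\) be the largest one such that \(b_j(x)\ge3\delta\), each being \(0\) if there is no such index. Then \(n\le m\), and neither depends on \(\xi\). In the rest of this step, identities and Lipschitz constants refer to a small neighbourhood of \(x\). There we have \(\phi_j=0\) for \(m<j\le K\). Hence \(y_i^K=u_i\) for \(i>m\), and \(y_i^K=y_i^m\) for \(i\le m\). By \eqref{eq_Lip_y}, the maps \(\phi_K\), and \(y_i^K\) and \(\Pi\circ y_i^K\) for \(i\le m\), are \(\ell\)-Lipschitz with \(\ell\defeq C\lambda^m\).

If \(n=K\), then \(V_J^K=0\). If \(n<K\), then by \eqref{eq_parallel}
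\begin{equation}
\label{eq_local}
 V_J^K=\begin{cases}
 (1-\phi_K)\,\Pi(y_J^K)&\text{if }J\ge n,\\
 (1-\phi_K)\,\bigl((S_{J+1}^K)^{-1}\circ\dotsb\circ(S_n^K)^{-1}\bigr)(\Pi(y_n^K))&\text{if }J<n.
 \end{cases}
\end{equation}
In particular \(V_J^K-\Pi\circ u_J\) is constant when \(m<\max\{J,1\}\). When \(m\ge\max\{J,1\}\), it is \(C\lambda^m\)-Lipschitz, except possibly in the case \(J<n<K\), to which we now turn.

Let \(i_*\) be the smallest \(i\in\{1,\dotsc,n\}\) such that, for some coordinate \(t\) of \(u_i(x)\), the fractional part of \(t/\varepsilon+\xi\) lies outside the interval \((0,1-\lambda^{i-n})\). It exists because this interval is empty for \(i=n\), and
\begin{equation}
\label{eq_proba}
 \Leb^1(\{\xi\in(0,1)\mid i_*=i\})\le\nu\lambda^{i-n}.
\end{equation}
If \(1\le i<i_*\), the maps \(\varrho_{\lambda^{i-j}}\circ u_i\) with \(j\ge n\) are all equal to one and the same constant in \(Z\). Since \(\phi_n=1\), it follows from \eqref{eq_y} that \(y_i^K\) equals this constant. By Lemma~\ref{lem_transport}\,(ii), for \(0\le i<i_*\) the function \(\sigma_i^K\) is constant and \(w_i^K\) is constantly equal to one of the \(f_\sigma\). The factors of index less than \(i_*\) in \eqref{eq_local}, if any, therefore compose to one of the finitely many diffeomorphisms \(f_\sigma\circ f_{\sigma'}^{-1}\).

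For the other factors, we have \(\Lip\sigma_i^K\le L(2\ell+\Lip\sigma_{i-1}^K)\), and thus
\[
 \Lip\sigma_{i-1}^K\le\ell'\defeq(3L)^{n-i_*}\ell\qquad\text{for }1\le i\le n.
\]
Applying \((S_i^K)^{-1}\) to an \(\ell''\)-Lipschitz map with \(\ell''\ge\ell'\) then produces a \(4L\ell''\)-Lipschitz map. This is done at most \(n-i_*+1\) times, so that
\[
 \Lip(V_J^K-\Pi\circ u_J)\le C(4L)^{2(n-i_*)}\lambda^m.
\]
By \eqref{eq_proba} and the choice of \(\lambda_0\),
\[
 \int_0^1(4L)^{2q(n-i_*)}\dif\xi\le\nu\sum_{l\ge0}\Bigl(\frac{(4L)^{2q}}{\lambda}\Bigr)^l\le2\nu.
\]
For almost every \(x\), the integral with respect to \(\xi\) in \eqref{eq_average} thus vanishes if \(m<\max\{J,1\}\), and is at most \(C\lambda^{mq}\) otherwise. In the latter case \(x\in E_m\), and \eqref{eq_average} follows.

\emph{Step 4: passage to the limit.}
The increasing sets \(\Omega_{K_0}\) cover almost all of \(\Omega\), because \(\sum_j\Leb^d(E_j)<\infty\). On \(\Omega_{K_0}\), by \eqref{eq_y} and \eqref{eq_parallel}, the maps \(y_J^K\), \(w_J^K\) and \(V_J^K\) do not depend on \(K\ge\max\{K_0,J\}\). We denote their eventual values by \(y_J\), \(w_J\) and \(V_J\), and we set \(v\defeq V_0\). Then \(v\) takes its values in \(\cN\), and for \(J\ge1\)
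\begin{equation}
\label{eq_gauge}
 V_J=(w_J\circ w_0^{-1})(v)=\Psi_J(y_1,\dotsc,y_J)(v),\qquad V_J=\Pi\circ u_J\text{ on }\Omega_J,
\end{equation}
where \(\Psi_J:(\Rset^\nu)^J\to\cD\) is the smooth map defined by the recursion of Step~2.

Let \(F_J(\xi)\) be the lower limit as \(K\to\infty\) of the inner integral in \eqref{eq_average}. By Fatou's lemma, \(\int_0^1F_J\) is bounded by the right-hand side of \eqref{eq_average}, and \(\liminf_{J\to\infty}F_J=0\) almost everywhere. We fix \(\xi\) such that \(\liminf_{J\to\infty}F_J(\xi)=0\), every \(F_J(\xi)\) is finite, and \(F_0(\xi)\le\int_0^1F_0\). Since \(q>1\), weak compactness shows that \(V_J\in W^{1,q}(\Omega,\cN)\) and \(\int_\Omega\abs{D(V_J-\Pi\circ u_J)}^q\le F_J(\xi)\). For \(J=0\) this gives \eqref{eq_core}. As \(\Leb^d(\Omega\setminus\Omega_J)\to0\), we also get
\[
 \liminf_{J\to\infty}\norm{V_J-\Pi\circ u_J}_{W^{1,q}(\Omega)}=0.
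\]

By Step~3, \(\abs{Dy_i^K}\le C\lambda^{\max\{i,m\}}\), which is bounded in \(L^q(\Omega)\) uniformly in \(K\). Hence \(y_i\in W^{1,q}(\Omega,\Rset^\nu)\). We approximate \(y_1,\dotsc,y_J\), in \(W^{1,q}(\Omega)\) and almost everywhere, by uniformly bounded maps in \(C^\infty(\Rset^d,\Rset^\nu)\), and we insert these into \(\Psi_J\). By the chain rule and dominated convergence, the resulting gauge transforms of \(v\) converge to \(V_J\) in \(W^{1,q}(\Omega)\). This proves (i).

On \(\Omega_J\), \eqref{eq_gauge} reads \(v=\Psi_J(y_1^J,\dotsc,y_J^J)^{-1}(\Pi\circ u_J)\), which is Lipschitz. The homotopy in (ii) is obtained by contracting the arguments of \(\Psi_J\) to \(0\), and then using an isotopy from \(\Psi_J(0)\) to the identity.
\end{proof}

It remains to associate a suitable sequence to a fractional Sobolev map. No topological assumption is needed for this.

\begin{lemma}
\label{lem_averages}
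Let \(s\in(0,1)\), \(p\in(1,\infty)\), \(\lambda\ge2\) and \(\delta>0\). There exist constants \(A\) and \(C\) such that for every \(u\in W^{s,p}(\Omega,\cN)\) there exist smooth maps \(u_j:\Rset^d\to\bar B_R\) for which \(u_0\) is a constant in \(\cN\), \(\Lip u_j\le A\lambda^j\), \(\Pi\circ u_j\to u\) in \(W^{s,p}(\Omega)\), and
\begin{equation}
\label{eq_averages}
 \sum_{j\ge1}\lambda^{jsp}\Bigl(\norm{u_j-u_{j-1}}_{L^p(\Rset^d)}^p+\lambda^{-jp}\norm{Du_j}_{L^p(\Rset^d)}^p+\Leb^d(E_j)\Bigr)\le C\norm{u}_{\dot W^{s,p}(\Omega)}^p.
\end{equation}
\end{lemma}

\begin{proof}
By averaging, \(u\) has a value \(u_0\in\cN\) such that \(\norm{u-u_0}_{L^p(\Omega)}\le C\norm{u}_{\dot W^{s,p}(\Omega)}\). Extending \(u-u_0\), adding \(u_0\) and projecting on \(\bar B_R\), we obtain an extension \(\bar u:\Rset^d\to\bar B_R\) of \(u\) with \(\norm{\bar u-u_0}_{W^{s,p}(\Rset^d)}\le C\norm{u}_{\dot W^{s,p}(\Omega)}\). For \(j\ge1\), let \(u_j\) be the mollification of \(\bar u\) at the scale \(\lambda^{-j}\). Then
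\[
 \abs{u_j(x)-\bar u(x)}^p+\lambda^{-jp}\abs{Du_j(x)}^p\le C\fint_{B_{\lambda^{-j}}(x)}\abs{\bar u-\bar u(x)}^p.
\]
This gives the Lipschitz bound. Since \(\sum_{\lambda^{-j}>r}\lambda^{j(d+sp)}\le Cr^{-d-sp}\), it also gives
\[
 \sum_{j\ge0}\lambda^{jsp}\bigl(\norm{u_j-\bar u}_{L^p(\Rset^d)}^p+\lambda^{-jp}\norm{Du_j}_{L^p(\Rset^d)}^p\bigr)\le C\norm{u}_{\dot W^{s,p}(\Omega)}^p.
\]
Almost everywhere in \(\Omega\) we have \(\Delta(u_j,u_{j-1})\le2\abs{u_j-u}+\abs{u_{j-1}-u}\), so \eqref{eq_averages} follows from Chebyshev's inequality. Finally \(u_j\to u\) in \(W^{s,p}(\Omega)\), and composition with the Lipschitz map \(\Pi\) is continuous on this space by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
We apply Proposition~\ref{prop_core}, with \(q\defeq sp\) and \(\lambda\defeq\lambda_0\), to the sequence of Lemma~\ref{lem_averages}. The estimate \eqref{eq_main} follows from \eqref{eq_core} and \eqref{eq_averages}. Along a subsequence, the uniformly bounded maps \(\Phi_J\cdot v-\Pi\circ u_J\) tend to \(0\) in \(W^{1,sp}(\Omega)\), and hence in \(W^{s,p}(\Omega)\) by \eqref{eq_GN}. Since \(\Pi\circ u_J\to u\) in \(W^{s,p}(\Omega)\), we have \(u\in\cO^{s,p}(v)\).
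\end{proof}

The topological content of Theorem~\ref{thm_main} is the following consequence of the relation \(u\in\cO^{s,p}(v)\), valid for every compact target. When \(k<sp\) the restrictions below have continuous representatives; when \(k=sp\) their homotopy classes are those of maps of vanishing mean oscillation \cite{BN}.

\begin{proposition}
\label{prop_slices}
Let \(v\in W^{s,p}(\Omega,\cN)\) and \(u\in\cO^{s,p}(v)\). Let \(\Sigma\subseteq\Rset^d\) be a finite union of simplices of the same dimension \(k<sp\), or a compact smooth submanifold without boundary of dimension \(k\le sp\). For almost every \(x\) such that \(\Sigma+x\subseteq\Omega\), the restrictions of \(u\) and \(v\) to \(\Sigma+x\) are homotopic.
\end{proposition}

\begin{proof}
For \(f\in W^{s,p}(\Rset^d)\), Fubini's theorem gives
\[
 \int_{\Rset^d}\norm{f}_{W^{s,p}(\Sigma+x)}^p\dif x\le C\norm{f}_{L^p}^p+C\int_0^\infty\sup_{\abs h\le t}\norm{f(\cdot+h)-f}_{L^p}^p\frac{\dif t}{t^{1+sp}}\le C\norm{f}_{W^{s,p}}^p.
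\]
Hence a sequence of gauge transforms \(\Phi_n\cdot v\) converges to \(u\) in \(W^{s,p}(\Sigma+x)\) for almost every admissible \(x\). The convergence is uniform if \(k<sp\), and takes place in \(\mathrm{BMO}\cap L^1\) if \(k=sp\). In both cases \(\Phi_n\cdot v\) is homotopic to \(u\) on \(\Sigma+x\) for large \(n\) \cite{BN}. It is also homotopic to \(v\), through \(\Phi_n(t\,\cdot)\cdot v\) and an isotopy from \(\Phi_n(0)\) to the identity.
\end{proof}

Thus, when \(\pi_1(\cN)\) is finite, the configurations of topological singularities that occur in \(W^{s,p}(\Omega,\cN)\), for \(s\le1<sp\), depend only on the product \(sp\). This includes torsion and Hopf singularities, which pullbacks of closed forms do not detect.

\section{Exact factorisation for homogeneous targets}

When a compact group acts transitively on \(\cN\), the gauge transformations can be made to converge.

\begin{theorem}
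\label{thm_homogeneous}
Assume that \(\cN\) is an orbit of a closed connected subgroup \(G\subseteq SO(\nu)\). For every bounded Lipschitz domain \(\Omega\subseteq\Rset^d\), every \(p\in(1,\infty)\) and every \(s\in[1/p,1)\), there exists a constant \(C>0\) such that every \(u\in W^{s,p}(\Omega,\cN)\) can be written as \(u=wv\), where \(v\in W^{1,sp}(\Omega,\cN)\), where \(w\) is a limit in \(W^{s,p}(\Omega,G)\) of maps in \(C^\infty(\Rset^d,G)\), and
\[
 \norm{w}_{\dot W^{s,p}(\Omega)}^p+\int_\Omega\abs{Dv}^{sp}\le C\norm{u}_{\dot W^{s,p}(\Omega)}^p.
\]
\end{theorem}

This covers spheres, projective spaces, Grassmannians and compact connected Lie groups. The fractional regularity of \(w\) will come from a classical summation estimate.

\begin{lemma}
\label{lem_sum}
If \(s\in(0,1)\), \(p\in(1,\infty)\), \(\lambda>1\) and \(g_j\in W^{1,p}(\Rset^d)\), then
\[
 \norm[\Big]{\sum_{j\ge1}g_j}_{W^{s,p}(\Rset^d)}^p\le C\sum_{j\ge1}\lambda^{jsp}\bigl(\norm{g_j}_{L^p}^p+\lambda^{-jp}\norm{Dg_j}_{L^p}^p\bigr).
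\]
\end{lemma}

\begin{proof}
Denote by \(\gamma_j^p\) the general term on the right-hand side. We have \(\norm{g_j}_{L^p}\le\lambda^{-js}\gamma_j\) and, if \(i\in\Zset\) and \(\lambda^{-i-1}<\abs h\le\lambda^{-i}\),
\[
 \abs h^{-s}\norm{g_j(\cdot+h)-g_j}_{L^p}\le C\min\{\lambda^{s(i-j)},\lambda^{(1-s)(j-i)}\}\gamma_j.
\]
We sum over \(j\) and use Young's convolution inequality in \(\ell^p(\Zset)\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_homogeneous}]
For \(z\in\cN\), let \(\mathfrak m_z\) be the orthogonal complement, in the Lie algebra of \(G\), of the Lie algebra of the stabiliser of \(z\). By the inverse function theorem, for \(z,z'\in\cN\) close enough there is a unique small \(X(z',z)\in\mathfrak m_z\) such that \(e^{X(z',z)}z=z'\), and it depends smoothly on \((z',z)\). With a suitable cut-off function \(\chi\), we set
\[
 T(y',y)\defeq\exp\bigl(\chi(y',y)X(\Pi(y'),\Pi(y))\bigr).
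\]
This smooth map into \(G\) equals the identity on the diagonal and outside a compact set, and for some \(\delta>0\) we have \(T(y',y)\Pi(y)=\Pi(y')\) whenever \(\Delta(y',y)\le\delta\).

Let \((u_j)\) be given by Lemma~\ref{lem_averages} with \(\lambda=2\), and define
\[
 w_0\defeq\id,\qquad w_j\defeq T(u_j,u_{j-1})\,w_{j-1},\qquad v_j\defeq w_j^{-1}\,\Pi(u_j).
\]
Since multiplication by an orthogonal matrix preserves norms,
\[
 \abs{w_j-w_{j-1}}\le C\abs{u_j-u_{j-1}},\qquad\abs{Dw_j}\le C\sum_{i\le j}\abs{Du_i}\le C2^j.
\]
In particular,
\[
 2^{j(s-1)}\norm{Dw_j}_{L^p}\le C\sum_{i\le j}2^{-(1-s)(j-i)}\,2^{i(s-1)}\norm{Du_i}_{L^p}.
\]
By Young's inequality, \eqref{eq_averages} and Lemma~\ref{lem_sum} applied to \(g_j\defeq w_j-w_{j-1}\), the sequence \((w_j)\) converges in \(W^{s,p}(\Omega)\) to a map \(w\) that satisfies the required bound. Consequently \(v_j\to v\defeq w^{-1}u\) in \(L^p(\Omega)\).

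We have \(\abs{Dv_j}\le C2^j\), and \(v_j=v_{j-1}\) on the open set \(\Omega\setminus E_j\). Hence for \(x\in\Omega\)
\begin{equation}
\label{eq_pointwise}
 \sum_{j\ge1}\abs{Dv_j(x)-Dv_{j-1}(x)}\le C\sum_{j\ge1}2^j\mathbf 1_{E_j}(x)\le2C\sup_{j\ge1}2^j\mathbf 1_{E_j}(x).
\end{equation}
By \eqref{eq_averages}, the integral of the right-hand side to the power \(sp\) is at most \(C\norm{u}_{\dot W^{s,p}(\Omega)}^p\). As \(v_0\) is constant, \(v_j\to v\) in \(W^{1,sp}(\Omega)\) and the estimate on \(v\) follows.
\end{proof}

The bound \eqref{eq_pointwise} is local. If \(j\ge2\) and \(x\in E_j\), then the mean oscillation of \(\bar u\) on \(B_{2^{1-j}}(x)\) exceeds a fixed threshold. Apart from the first scale, only balls with a large mean oscillation contribute to \(Dv\).

\section{Range of the distributional Jacobian}
\label{sec_jacobian}

Proposition~\ref{prop_core} can also be used to construct maps with prescribed singularities.

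\begin{theorem}
\label{thm_jacobian}
Let \(\Omega=(0,1)^d\) and \(k\in\{2,\dotsc,d-1\}\). If \(s\in(0,1]\) and \(k<sp<k+1\), then
\[
 \bigl\{\Jac u\bigm| u\in W^{s,p}(\Omega,\Sset^k)\bigr\}
 =\bigl\{\mathrm d\alpha\bigm|\alpha\in L^{sp/k}(\Omega,\textstyle\bigwedge^k\Rset^d)\text{ has integer fluxes}\bigr\}.
\]
\end{theorem}

Here \(\Jac u\defeq\mathrm d(u^*\omega)\) for \(u\in W^{1,k}(\Omega,\Sset^k)\), where \(\omega\) is the volume form of \(\Sset^k\) with integral \(1\). For \(s<1\) and \(sp\ge k\), this operator has a unique continuous extension from \(W^{1,k}\cap W^{s,p}\) to \(W^{s,p}(\Omega,\Sset^k)\), with values in distributions \cite{BBM,BoM} (the domain is a sphere in these references; the cube reduces to it by doubling).

A \emph{box} is a product, in any order, of \(k+1\) compact intervals and \(d-k-1\) points. Boxes are parametrised by these points and the endpoints of the intervals, and ``almost every box'' refers to the Lebesgue measure on the parameters. A \(k\)-form \(\alpha\) has \emph{integer fluxes} if \(\int_{\partial P}\alpha\in\Zset\) for almost every box \(P\subseteq\Omega\) (compare \cite{PeR,CG} for \(d=k+1\)).

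We use three standard facts. First, for integrable \(\alpha\), the function \(x\mapsto\int_{\partial P+x}\alpha\) depends continuously on \(P\) in \(L^1_{\mathrm{loc}}\), by density of continuous forms. A form with integer fluxes thus has an integer flux through almost every translate of \emph{every} box. Second, by mollification, an integrable form is closed if and only if almost all its fluxes vanish. Third, if \(v\in W^{1,k}(\Omega,\Sset^k)\), then by Fubini's theorem and the integral formula for the degree \cite{BN},
\begin{equation}
\label{eq_degree}
 \int_{\partial P}v^*\omega=\deg(v\vert_{\partial P})\qquad\text{for almost every box }P\subseteq\Omega.
\end{equation}

The higher homotopy groups of \(\Sset^k\) obstruct a direct construction, so we first work in an auxiliary target.

\begin{lemma}
\label{lem_target}
There exist a compact connected manifold \(\cN\subseteq\Rset^\nu\) without boundary and a continuous map \(\iota:\Sset^k\to\cN\) such that \(\iota\) generates \(\pi_k(\cN)\simeq\Zset\), and \(\pi_i(\cN)\) is trivial for every \(i\le d\) with \(i\ne k\).
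\end{lemma}

\begin{proof}
The homotopy groups of a finite simply connected complex are finitely generated \cite{Se}. We can therefore kill successively \(\pi_{k+1},\dotsc,\pi_d\) by attaching to \(\Sset^k\) finitely many cells of dimensions \(k+2,\dotsc,d+1\). The result is homotopy equivalent to a compact polyhedron \(X\subseteq\Rset^{2d+4}\) of dimension at most \(d+1\). Let \(\cN\) be the boundary of a smooth regular neighbourhood \(U\) of \(X\). Then \(U\) deformation retracts on \(X\) and \(U\setminus X\) on \(\cN\). By general position, the inclusion \(U\setminus X\subseteq U\) induces isomorphisms on \(\pi_i\) for \(i\le d\).
\end{proof}

For a continuous map \(f:\partial P\to\cN\), we write \(\deg f\in\Zset\) for its class in \(\pi_k(\cN)\). In the next proof, the rounding of real cochains and the use of a finite list of extensions are techniques from quantitative topology (see \cite{CDMW}).

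\begin{lemma}
\label{lem_realisation}
Let \(\cN\) be given by Lemma~\ref{lem_target} and let \(q>k\). If the \(k\)-form \(\alpha\in L^{q/k}(\Omega)\) has integer fluxes, then there exists \(v\in W^{1,q}(\Omega,\cN)\) such that for almost every box \(P\subseteq\Omega\) the map \(v\vert_{\partial P}\) is Lipschitz and \(\deg(v\vert_{\partial P})=\int_{\partial P}\alpha\).
\end{lemma}

\begin{proof}
We extend a Borel representative of \(\alpha\) to a \(2\Zset^d\)-periodic form, by pulling it back under the map that folds each coordinate by \(t\mapsto\dist(t,2\Zset)\). The flux through a box is, up to sign, the flux through the box with folded parameters, so the extension has integer fluxes.

Let \(\Lambda\ge2\) be an integer, to be fixed in Step~2. For \(\tau\in(0,2)^d\) and \(j\ge0\), let \(\cK_j\) be the cubical complex with vertices \(\tau+\Lambda^{-j}\Zset^d\), and let \(\partial^*\) denote its coboundary operator. For almost every \(\tau\), the formula \(a_j(\sigma)\defeq\int_\sigma\alpha\) defines for every \(j\) a real \(k\)-cochain on \(\cK_j\) such that \(\partial^*a_j\) is integer-valued.

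\emph{Step 1: integer cochains.}
For \(j\ge1\), define \(\rho_j:\Rset^d\to\Rset^d\) coordinatewise as follows: in each interval of the grid of level \(j-1\), the first subinterval of level \(j\) is stretched affinely on the whole interval, and the others are sent to its right endpoint. This map is \(\Lambda\)-Lipschitz, is cellular from \(\cK_j\) to \(\cK_{j-1}\), and preserves each closed cell of \(\cK_{j-1}\).

The chain map of \(\rho_j\) followed by subdivision, and the identity, both send a cell \(\sigma\) of \(\cK_j\) to a chain in the smallest cell \(\hat\sigma\) of \(\cK_{j-1}\) containing it. By the acyclic carrier theorem they are chain homotopic over \(\Zset\) within these cells. Since \(a_{j-1}\) is obtained from \(a_j\) by summation, the dual \(H\) of the chain homotopy satisfies
\begin{equation}
\label{eq_chain}
 a_j-\rho_j^*a_{j-1}=\partial^*Ha_j+H\partial^*a_j.
\end{equation}
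For any cochain \(a\), the number \(Ha(\sigma)\) is an integer combination of values of \(a\) on cells contained in \(\hat\sigma\). We choose \(H\) to commute with the translations of \(\cK_{j-1}\) and to be the same for all \(j\) and \(\tau\) up to similarity. The sum of the moduli of the coefficients is then bounded by a constant \(C_\Lambda\).

Modulo \(\Zset\), the cochain \(a_0\) is a cocycle, and thus a coboundary. So there is a \((k-1)\)-cochain \(\beta_0\) with values in \([0,1)\) such that \(a_0-\partial^*\beta_0\) is integer-valued. For \(j\ge1\), let \(h_j\) and \(\beta_j\) be the integer and fractional parts of \(Ha_j+\rho_j^*\beta_{j-1}\). Setting \(c_j\defeq a_j-\partial^*\beta_j\), we get from \eqref{eq_chain}
\begin{equation}
\label{eq_c}
 c_j-\rho_j^*c_{j-1}=\partial^*h_j+H\partial^*a_j.
\end{equation}
By induction, every \(c_j\) is integer-valued.

Fix \(\eta>0\) such that \(C_\Lambda\eta\le1\) and \((2k+2)\Lambda^k\eta<1\). A closed \(d\)-dimensional cube \(Q\) of \(\cK_{j-1}\) is \emph{good} if \(\abs{a_j}\le\eta\) on all the \(k\)-cells of \(\cK_j\) contained in \(Q\), and \emph{bad} otherwise. In a good cube, the integers \(\partial^*a_j\) and \(\partial^*a_{j-1}\) have modulus less than \(1\), and hence vanish. Therefore, on the cells contained in a good cube of \(\cK_{j-1}\),
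\begin{equation}
\label{eq_good}
 \partial^*c_{j-1}=0,\quad\partial^*c_j=0,\quad c_j-\rho_j^*c_{j-1}=\partial^*h_j,\quad\abs{c_{j-1}},\abs{c_j},\abs{h_j}\le2k+1.
\end{equation}

\emph{Step 2: Lipschitz maps.}
We make two choices that do not depend on \(\Lambda\). For \(\abs n\le2k+1\), we fix a Lipschitz map \(g_n:[0,1]^k\to\cN\) equal to \(z_*\) on the boundary and representing \(n\in\pi_k(\cN)\); for the other integers \(n\) we set \(g_n\defeq z_*\). For each \(l\in\{k+1,\dotsc,d+1\}\) and each Lipschitz map \(\partial[0,1]^l\to\bar B_R\), we fix a Lipschitz extension \([0,1]^l\to\bar B_R\), with values in \(\cN\) whenever the boundary map is a null-homotopic map into \(\cN\). Cells are identified with unit cubes by translating and dilating the coordinates.

Define \(f_j:\Rset^d\to\bar B_R\) as \(z_*\) on the \((k-1)\)-skeleton of \(\cK_j\), as \(g_{c_j(\sigma)}\) on each \(k\)-cell \(\sigma\), and by the fixed extensions on the higher-dimensional cells. For \(j\ge1\), define \(F_j:[0,1]\times\Rset^d\to\bar B_R\) by \(F_j(0,\cdot)\defeq f_{j-1}\circ\rho_j\), by \(F_j(1,\cdot)\defeq f_j\), and on \([0,1]\times\sigma\), for each cell \(\sigma\) of \(\cK_j\), as \(z_*\) if \(\dim\sigma\le k-2\), as \(g_{h_j(\sigma)}\) if \(\dim\sigma=k-1\), and by the fixed extensions if \(\dim\sigma\ge k\).

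If \(Q\) is a good cube of \(\cK_{j-1}\), then
\begin{equation}
\label{eq_in_N}
 f_{j-1}(Q)\subseteq\cN\qquad\text{and}\qquad F_j([0,1]\times Q)\subseteq\cN.
\end{equation}
Indeed, the class of the map on the boundary of a \((k+1)\)-cell is the signed sum of the classes on its faces, which vanishes by \eqref{eq_good}. There is no further obstruction because \(\pi_{k+1}(\cN),\dotsc,\pi_d(\cN)\) are trivial.

On each cell, \(\rho_j\) acts as a coordinate projection between unit cubes. By induction on the dimension, the restrictions of \(f_j\) and \(F_j\) to cells belong to a finite list of Lipschitz maps, which does not depend on \(j\), \(\Lambda\), \(\tau\) or \(\alpha\). Let \(G_j(t,x)\), for \(t\in[0,1]\), be the concatenation of the homotopy \(f_{j-1}((1-t)x+t\rho_j(x))\) and of \(F_j\). It joins \(f_{j-1}\) to \(f_j\). Since \(\abs{\rho_j(x)-x}\le\sqrt d\,\Lambda^{1-j}\), there is a constant \(A_0\) \emph{independent of \(\Lambda\)} such that \(G_j\) is \(A_0\)-Lipschitz in \(t\) and \(A_0\Lambda^j\)-Lipschitz in \(x\).

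With \(\delta\) and \(\lambda_0\) as in Proposition~\ref{prop_core}, we now fix integers \(M>A_0/\delta\) and \(\lambda\ge\lambda_0\), and we take \(\Lambda\defeq\lambda^M\). We set \(u_0\defeq z_*\) and
\[
 u_i\defeq G_j(l/M,\cdot)\qquad\text{for }i=M(j-1)+l,\quad j\ge1,\quad1\le l\le M.
\]
Then \(u_{Mj}=f_j\) for \(j\ge1\), and \(\Lip u_i\le A_0\Lambda\lambda^i\). By \eqref{eq_in_N}, for \(i\ge2\) the set \(E_i\) of \eqref{eq_Ej} is covered by bad cubes of \(\cK_{j-1}\).

\emph{Step 3: choice of the grid.}
Let \(n_j\) be the number of bad cubes of \(\cK_j\) modulo \(2\Zset^d\), and let \(\alpha_j\defeq\abs\alpha\mathbf 1_{\{\abs\alpha>\eta\Lambda^{jk}/2\}}\). A bad cube of \(\cK_j\) contains a \(k\)-cell \(\sigma\) of \(\cK_{j+1}\) with \(\int_\sigma\alpha_j\dif\mathcal H^k>\eta/2\). By Fubini's theorem, and since \(q>k\),
\begin{equation}
\label{eq_count}
 \int_{(0,2)^d}\sum_{j\ge0}\Lambda^{j(q-d)}n_j\dif\tau\le C\sum_{j\ge0}\Lambda^{j(q-k)}\int_\Omega\alpha_j\le C\int_\Omega\abs\alpha^{q/k}.
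\end{equation}

For a box \(P\subseteq\Omega\), let \(P_j\) be obtained by rounding its parameters down to the grid \(\cK_j\). We have
\begin{equation}
\label{eq_flux}
 \lim_{j\to\infty}\iint\abs[\Big]{\int_{\partial P_j}\alpha-\int_{\partial P}\alpha}\dif P\dif\tau=0.
\end{equation}
This is clear for continuous periodic forms. It extends by density, since \(\iint\abs{\int_{\partial P_j}\alpha}\dif P\dif\tau\le C\norm\alpha_{L^1((0,2)^d)}\): as \(\tau\) varies, the \(d-k\) normal coordinates of a face are displaced by a vector uniformly distributed in \((-\Lambda^{-j},0]^{d-k}\).

By \eqref{eq_count} and \eqref{eq_flux}, we can fix \(\tau\) such that \(\sum_j\Lambda^{j(q-d)}n_j<\infty\) and such that, along a subsequence, \(\int_{\partial P_j}\alpha\to\int_{\partial P}\alpha\) for almost every \(P\). In particular \(\sum_i\lambda^{iq}\Leb^d(E_i)<\infty\). As \(\cN\) is simply connected, Proposition~\ref{prop_core} provides a map \(v\in W^{1,q}(\Omega,\cN)\).

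\emph{Step 4: computation of the degrees.}
The boxes \(P\subseteq\Omega\) whose boundary comes within a distance \(\sqrt d\,\Lambda^{-j}\) of a bad cube of \(\cK_j\) form a set of measure at most \(Cn_j\Lambda^{-j(d-k)}\). This is summable in \(j\). For almost every \(P\) and every large \(j\), we thus have \(\partial P\subseteq\Omega_{Mj}\), and \(f_j\) maps the closed \(\sqrt d\,\Lambda^{-j}\)-neighbourhood of \(\partial P\) into \(\cN\). By Proposition~\ref{prop_core}\,(ii), \(v\vert_{\partial P}\) is Lipschitz and
\[
 \deg(v\vert_{\partial P})=\deg(f_j\vert_{\partial P})=\deg(f_j\vert_{\partial P_j})=c_j(\partial P_j)=a_j(\partial P_j)=\int_{\partial P_j}\alpha.
\]
We conclude by letting \(j\to\infty\) along the subsequence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_jacobian}]
Let \(q\defeq sp\). If \(v\in W^{1,q}(\Omega,\Sset^k)\), then \(v^*\omega\in L^{q/k}\) has integer fluxes by \eqref{eq_degree}. If \(s<1\) and \(u\in W^{s,p}(\Omega,\Sset^k)\), let \(v\) be given by Theorem~\ref{thm_main}. A gauge transform of \(v\) has the same degree as \(v\) on almost every box, and hence the same Jacobian. By continuity, \(\Jac u=\Jac v\). This proves one inclusion.

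Conversely, let \(\alpha\in L^{q/k}\) have integer fluxes, and let \(v\in W^{1,q}(\Omega,\cN)\) be given by Lemma~\ref{lem_realisation}. We return to the sphere by a singular projection, as in \cite{FF,HL}. Let \(U\) be the union of the closed cubes of a fine grid of \(\Rset^\nu\) that meet \(\cN\), so that \(U\) is a neighbourhood of \(\cN\) and \(\Pi(U)=\cN\). Let \(X\) be its \((k+1)\)-skeleton. Since \(\iota\) induces isomorphisms on \(\pi_i\) for \(i\le k\) and a surjection on \(\pi_{k+1}\), there is a Lipschitz map \(g:X\to\Sset^k\) such that \(\iota\circ g\) is homotopic to \(\Pi\vert_X\).

In each cube, identified with \([-1,1]^\nu\), let \(t(y)\) be the \((k+2)\)-th smallest of the numbers \(\abs{y_1},\dotsc,\abs{y_\nu}\). The set \(Y\defeq\{t=0\}\) is a polyhedron of codimension \(k+2\). Truncating the coordinates of \(y/t(y)\) to \([-1,1]\) defines a map \(r:U\setminus Y\to X\) that preserves each cube, with local Lipschitz constant at most \(C/\dist(y,Y)\). For small \(\zeta\in\Rset^\nu\), we set \(u_\zeta\defeq g\circ r(v+\zeta)\). Since \(q<k+2\), Fubini's theorem shows that for almost every small \(\zeta\) we have \(v+\zeta\notin Y\) almost everywhere and
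\[
 \frac{\abs{Dv}}{\dist(v+\zeta,Y)}\in L^q(\Omega).
\]
Approximating \(g\circ r\) by the Lipschitz maps \(\min\{1,n\dist(\cdot,Y)\}\,g\circ r\), which obey the same derivative bound, we deduce that \(u_\zeta\in W^{1,q}(\Omega,\Sset^k)\).

When \(v\vert_{\partial P}\) is Lipschitz, the set \(Y-v(\partial P)\) is negligible in \(\Rset^\nu\). We can thus fix \(\zeta\) such that moreover \(v(\partial P)+\zeta\) avoids \(Y\) for almost every \(P\). On \(\partial P\), the map \(\iota\circ u_\zeta\) is then homotopic to \(\Pi\circ r(v+\zeta)\), hence to \(\Pi(v+\zeta)\), and hence to \(v\). By \eqref{eq_degree}, the forms \(u_\zeta^*\omega\) and \(\alpha\) have the same fluxes, so that \(\Jac u_\zeta=\mathrm d\alpha\). When \(s<1\), we have \(u_\zeta\in W^{s,p}(\Omega,\Sset^k)\) by \eqref{eq_inclusion}.
\end{proof}

Theorem~\ref{thm_jacobian} has a geometric formulation. Up to Hodge duality, the Jacobians of maps in \(W^{1,k}(\Omega,\Sset^k)\) are the boundaries in \(\Omega\) of integer rectifiable \((d-k)\)-currents of finite mass \cite{ABO}. If \(\mathrm d\alpha\) is such a Jacobian, then \(\alpha\) has integer fluxes by \eqref{eq_degree}. The range in Theorem~\ref{thm_jacobian} therefore consists of those boundaries that are differentials of \(L^{sp/k}\) forms.

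\section{Failure of the estimate for a surface of genus two}

When the fundamental group is infinite, the difference between the capacities of \(W^{s,p}\) and \(W^{1,sp}\) can become visible in the topology.

\begin{theorem}
\label{thm_counter}
Let \(\cN\) be a compact orientable surface of genus two, let \(\Omega=(-1,4)^2\), and let \(s\in(0,1)\) and \(1<sp<2\). There exists a bounded sequence \((u_n)_{n\ge1}\) in \(W^{s,p}(\Omega,\cN)\) such that, if \(v_n\in W^{1,sp}(\Omega,\cN)\) and \(u_n\in\cO^{s,p}(v_n)\), then \(\int_\Omega\abs{Dv_n}^{sp}\to\infty\).
\end{theorem}

\begin{proof}
Let \(a\) and \(b\) be smooth closed curves in the first handle of \(\cN\) that cross transversally exactly once, with \(a\) based at \(z_*\). Using the second handle, we find a smooth map \(\theta:\cN\to\Rset/\Zset\) vanishing on \(a\) and \(b\), and a smooth loop \(\gamma:\Rset/\Zset\to\cN\) based at \(z_*\) such that \(\theta\circ\gamma\) has degree one. Consider the covering
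\[
 \hat\cN\defeq\{(z,t)\in\cN\times\Rset\mid\theta(z)=t\bmod\Zset\}.
\]
For \(m\in\Zset\), a loop in \(\hat\cN\) homotopic to \((a,m)\) has a nonzero intersection number with \((b,m)\). Its second component therefore takes the value \(m\).

Let \(q\defeq sp\) and \(\mu\defeq4^{1/(2-q)}>4\). Starting from \(K_0\defeq[0,1]^2\), we obtain \(K_i\) by cutting each square of \(K_{i-1}\) in four equal squares and keeping in each the concentric square of side \(\mu^{-i}\). Then \(K_i\) consists of \(4^i\) squares and \(\Leb^2(K_i)=\mu^{-iq}\). Take \(\zeta_i\in C^\infty_c(\Rset^2,[0,1])\) equal to \(1\) on \(K_i\), vanishing outside \(K_{i-1}\), and with \(\abs{D\zeta_i}\le C\mu^i\). We set
\[
 m\defeq\lceil n^{1-1/p}\rceil,\qquad\varphi\defeq\frac mn\sum_{i=1}^n\zeta_i.
\]
By Lemma~\ref{lem_sum}, \(\norm\varphi_{W^{s,p}(\Rset^2)}^p\le Cm^pn^{1-p}\le C\). With \(e\defeq(2,0)\), we have \(\varphi=m\) on \(K_n\) and \(\varphi=0\) on \(K_n+e\).

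Since \(q<2\), there is a map \(f\in W^{1,q}((0,1)^2,\Rset/\Zset)\) that vanishes near the boundary and is smooth except at two points, of degrees \(1\) and \(-1\). We define \(u_n\) as a rescaled copy of \(a\circ f\) in each square of \(K_n\cup(K_n+e)\), and as \(\gamma\circ\varphi\) elsewhere. Then
\[
 \int_\Omega\abs{D(u_n-\gamma\circ\varphi)}^q\le C4^n\mu^{-n(2-q)}=C,
\]
so \((u_n)\) is bounded in \(W^{s,p}(\Omega,\cN)\) by \eqref{eq_GN}. Moreover \(\theta\circ u_n=\theta\circ\gamma\circ\varphi\) has a continuous real lifting \(\psi_0\), equal to \(m\) on \(K_n\) and to \(0\) on \(K_n+e\).

Assume that \(u_n\in\cO^{s,p}(v)\), with \(v\in W^{1,q}(\Omega,\cN)\). By Proposition~\ref{prop_slices}, \(\theta\circ v\) has degree zero on the boundary of almost every rectangle. The form \(v^*\mathrm d\theta\) is thus closed, and \(\theta\circ v\) has a real lifting \(\psi\in W^{1,q}(\Omega)\) with \(\abs{D\psi}\le C\abs{Dv}\). On \(K_0\) we set
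\[
 \chi\defeq\psi-\psi(\cdot+e),\qquad g\defeq\abs{D\psi}+\abs{D\psi(\cdot+e)}.
\]

Let \(Q\) be a square of \(K_n\). Let \(\Sigma_Q\) be the boundary of a smaller square such that, for \(\abs x<c\mu^{-n}\), the curve \(\Sigma_Q+x\) lies in \(Q\) and encloses only the singularity of degree \(1\); here \(c>0\) depends only on \(f\). We apply Proposition~\ref{prop_slices} to the connected set \(\Sigma\) formed by \(\Sigma_Q\), \(\Sigma_Q+e\) and a segment joining them. For almost every such \(x\), the homotopy on \(\Sigma+x\) lifts to a homotopy in \(\hat\cN\) from \((u_n,\psi_0)\) to \((v,\psi+l)\), for some \(l\in\Zset\). Hence \(\psi+l\) takes the value \(m\) on \(\Sigma_Q+x\) and the value \(0\) on \(\Sigma_Q+e+x\). It follows that \(\abs{\chi-m}\le\int_{\Sigma_Q+x}g\dif\mathcal H^1\) on \(\Sigma_Q+x\). Averaging over \(x\) and using Poincaré's inequality, we get
\[
 \abs[\Big]{m-\fint_Q\chi}\le C\mu^n\int_Qg.
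\]
By Poincaré's inequality again, the averages of \(\chi\) on a square \(Q'\) of \(K_i\) and on a square of \(K_{i+1}\) inside it differ by at most \(C\mu^i\int_{Q'}g\), and \(\abs{\fint_{K_0}\chi}\le C\int_\Omega\abs{D\psi}\). We add these inequalities along the chain of squares containing \(Q\), and we average over \(Q\). Since \(4^{-i}\mu^i=\mu^{i(q-1)}\), this yields
\[
 m\le C\int_\Omega\abs{D\psi}+C\int_{K_0}Wg,\qquad\text{where }W\defeq\sum_{i=0}^n\mu^{i(q-1)}\mathbf 1_{K_i}.
\]
The sum is geometric, so \(\int W^{q/(q-1)}\le C\sum_{i=0}^n\mu^{iq}\Leb^2(K_i)\le Cn\). By Hölder's inequality,
\[
 n^{1-1/p}\le m\le Cn^{1-1/q}\norm{Dv}_{L^q(\Omega)},
\]
and the conclusion follows since \(q<p\).
\end{proof}

\end{document}
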